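\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}

\title{The Morse Index of Ginzburg--Landau Vortices of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Morse index of the standard degree-$n$ Ginzburg--Landau vortex, increased by the number of bounded Jacobi fields not generated by symmetries, is at most $n(n-1)$ for every $n$. This settles a conjecture of del Pino, Liu, Musso, Wei and Yang. We also show that the index equals $c_*n^2+o(n)$ with an explicit constant $c_*=0.7577\ldots$, and that all but $o(n)$ of the Fourier blocks are nondegenerate, with an explicit index. The proofs rest on bounds for the vortex profile that are uniform in the degree and on comparison with Bessel functions.
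\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Quantized vortices in superconductors and superfluids are modelled by entire solutions of the Ginzburg--Landau equation
\[
 -\Delta u=(1-|u|^2)u\qquad\text{in }\R^2 .
\]
The standard vortex of degree $n\ge1$ is $u_n=f_n(r)e^{in\theta}$, where
\[
 f_n''+\frac1rf_n'-\frac{n^2}{r^2}f_n+(1-f_n^2)f_n=0,\qquad f_n(0)=0,\quad f_n(+\infty)=1 .
\]
It is classical \cite{CEQ,HH} that this problem has a unique positive solution, that $f_n'>0$ on $(0,\infty)$, and that $f_n=\kappa_nr^n(1+O(r^2))$ near zero and $f_n=1-n^2/(2r^2)+O(r^{-4})$ near infinity. The linearized operator is
\[
 \mathcal L_nv=-\Delta v-(1-f_n^2)v+2u_n\operatorname{Re}(\overline{u_n}v).
\]
Its bounded kernel contains $iu_n$, $\partial_{x_1}u_n$ and $\partial_{x_2}u_n$. We put
\[
 d_n=\dim_\R\ker_{C^2\cap L^\infty}\mathcal L_n-3,
\]
so that $u_n$ is nondegenerate exactly when $d_n=0$.

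The vortex of degree one is stable and nondegenerate \cite{Mir,PR,DFK}, while those of higher degree are unstable \cite{OS}. Del Pino, Liu, Musso, Wei and Yang \cite{DLMWY} proved that $u_2$ and $u_3$ are nondegenerate, with indices $2$ and $6$. They conjectured that the index never exceeds $n(n-1)$. They also pointed out that a step is not justified in the earlier argument of Beaulieu \cite{Beau} for nondegeneracy in all degrees; we make no use of that paper.

More recently, Rens \cite{Rens} obtained the indices $12,20,30,36,48$ for $n=4,\dots,8$, and nondegeneracy for $n=4$. His proof is computer-assisted and is stated conditionally on a list of analytic inputs. Chen, Liu, Wei and Yang \cite{CLWY} computed the index in a symmetry class for $n=8,9$ and deduced the existence of a nonradial entire solution. These results use barriers for $f_n$ built for the particular degree. For large degrees there are formal WKB and numerical studies, which locate the modes of negative energy in the core and in a surrounding ``ergoregion'' \cite{GC,Pat}.

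Our main result holds in every degree.

\begin{theorem}\label{t:main}
For every $n\ge1$,
\begin{equation}\label{conj}
 \ind_\R(\mathcal L_n)+d_n\le n(n-1).
\end{equation}
Moreover, as $n\to\infty$,
\begin{equation}\label{weyl}
 \ind_\R(\mathcal L_n)=c_*n^2+o(n),\qquad d_n=o(n),
\end{equation}
where
\[
 c_*=\log\frac{2+\sqrt3}{2}+1-\frac{\sqrt3}{2}=0.7577\ldots
\]
\end{theorem}

Thus the conjecture of \cite{DLMWY} is true, and its bound is attained for only finitely many $n$. By \eqref{conj}, $u_n$ is nondegenerate whenever the bound is attained. Granting the values in \cite{Rens}, it follows that $u_5$ and $u_6$ are nondegenerate, which is left open there. The proof of Theorem~\ref{t:main} is independent of \cite{Rens}.

To state the blockwise version, define for $0<\mu<2$
\[
 \Phi(\mu)=\frac1\pi\int_0^\infty\sqrt{\max(q_\mu(\rho),0)}\,\frac{\dd\rho}{\rho},
\]
where
\[
 q_\mu(\rho)=\begin{cases}\rho^2-(1-\mu)^2,&\rho\le1,\\
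 \sqrt{(\rho^2-1)^2+4\mu^2}-(\rho^2-1)-\mu^2,&\rho\ge1.\end{cases}
\]

\begin{theorem}\label{t:block}
Let $Q_m$, $2\le m\le2n-2$, be the Fourier blocks \eqref{qm} of $\mathcal L_n$. Put $\nu(Q_m)=\ind Q_m+\dim\ker_{L^2}Q_m$ and $j=\min(m,2n-m)$.
\begin{enumerate}
\item[(a)] If $4\le n\le13$, or if $n\ge14$ and $m\ge4n/9$, then $\nu(Q_m)\le\lfloor j/2\rfloor$.
\item[(b)] There is a sequence $\epsilon_n\to0$ such that, for all large $n$ and all $m$ with $j\ge n^{9/20}$,
\[
 \Bigl\lfloor n\Phi\Bigl(\frac mn\Bigr)+\frac12-\epsilon_n\Bigr\rfloor\le\ind Q_m\le\nu(Q_m)\le\Bigl\lfloor n\Phi\Bigl(\frac mn\Bigr)+\frac12+\epsilon_n\Bigr\rfloor .
\]
\item[(c)] All but $o(n)$ of the blocks are nondegenerate and have index $\lfloor n\Phi(m/n)+\frac12\rfloor$.
\end{enumerate}
\end{theorem}

We do not prove that $d_n=0$ for every $n$. Part (b) indicates the difficulty: a block is close to degenerate when $n\Phi(m/n)+\frac12$ is close to an integer, and for large $n$ this does happen for some $m$. Excluding exact coincidences appears to be an arithmetic problem.

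The proof has three steps. First, a maximum principle for the logarithmic derivative of $f_n$ shows that $f_n^2$ is close to $\max(1-n^2/r^2,0)$, with explicit constants. Second, each block is reduced to a scalar form, whose index is bounded by counting zeros of Bessel and trigonometric functions. For $n\ge14$, a possible excess over $\lfloor j/2\rfloor$ in the low blocks is compensated by a deficit in the high ones. Third, we justify the Bohr--Sommerfeld rule for the coupled system.

The reduction by completing a square, the reflection between blocks, and the counting by trace points come from \cite{DLMWY}. Inner supersolutions modelled on Bessel functions were used in \cite{Rens}. The only numerical input below is a short list of values of elementary functions and of tabulated zeros of Bessel functions \cite{AS}.

Section~\ref{s:pre} contains the bounds for $f_n$. In Section~\ref{s:all} we prove \eqref{conj} and Theorem~\ref{t:block}(a). Section~\ref{s:large} treats large degrees.

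\section{Explicit upper and lower bounds for $f_n$}\label{s:pre}

We write $f=f_n$, $t=\log r$ and $x=r^2$, denote $\partial_t$ by a dot, and set
\[
 W=xf^2,\qquad P=x-W>0 .
\]
The profile equation becomes $\ddot f=(n^2-P)f$. On perturbations $a(r)e^{i(n-m)\theta}+b(r)e^{i(n+m)\theta}$ with $a,b$ real, the quadratic form of $\mathcal L_n$ is $2\pi$ times
\begin{equation}\label{qm}
\begin{split}
 Q_m[a,b]=\int_\R\bigl\{&\dot a^2+\dot b^2+((n-m)^2-P)a^2\\
 &+((n+m)^2-P)b^2+W(a+b)^2\bigr\}\dd t .
\end{split}
\end{equation}
It is defined on the pairs for which the perturbation lies in $H^1(\R^2)$. Pairs compactly supported in $t$ are dense there.

We use the following facts, established for every $n$ in \cite[Sections 2 and 3]{DLMWY}.
\begin{itemize}
\item The form of $\mathcal L_n$ is the orthogonal sum of a block $m=0$ and two copies of each $Q_m$, $m\ge1$.
\item The blocks $m=0,1$ are nonnegative, and their bounded kernel is spanned by the three symmetry fields. The blocks $m\ge2n-1$ are positive.
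\item For $m\ge2$, bounded Jacobi fields lie in $L^2$, and $\nu(Q_m)$ is the largest dimension of a subspace on which $Q_m\le0$.
\end{itemize}
Hence
\begin{equation}\label{sum}
 \ind_\R(\mathcal L_n)=2\sum_{m=2}^{2n-2}\ind Q_m,\qquad
 \ind_\R(\mathcal L_n)+d_n=2\sum_{m=2}^{2n-2}\nu(Q_m).
\end{equation}
It is also clear from \eqref{qm} that
\begin{equation}\label{refl}
 Q_{2n-m}\ge Q_m\quad(m\le n),\qquad Q_{m+1}\ge Q_m\quad(m\ge n).
\end{equation}

Let
\[
 (\Delta_4,\dots,\Delta_8)=(2.7,\ 3.4,\ 4.2,\ 5,\ 6),\qquad \Delta_n=\tfrac13n^{4/3}\quad(n\ge9),
\]
and put $R=\sqrt{n^2+\Delta_n}$. For $n\ge9$ we have $R^2\le1.0771\,n^2$.

\begin{proposition}\label{p:lower}
For $n\ge4$ we have $P\le R^2$, that is, $f_n^2\ge1-R^2/r^2$.
\end{proposition}

\begin{proof}
Put $s=\dot f/f>0$ and $h=-\dot s$. Then $(s,h)$ tends to $(n,0)$ as $t\to-\infty$ and to $(0,0)$ as $t\to+\infty$. Since $\dot W=2(1+s)W$, we have
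\begin{gather}
 P=n^2+h-s^2,\qquad \dot P=2P-2sW,\qquad \dot h=2P-2s(W+h),\label{first}\\
 \ddot h=2(1-s)\dot h+4sh+2h(W+h)-4s(1+s)W.\label{second}
\end{gather}
Fix $\lambda\ge2$ and let $Z=h-\lambda s$. At a critical point of $Z$ we have $\dot h=-\lambda h$, hence $s(W+h)=P+\lambda h/2$ and $\ddot Z=\ddot h-\lambda^2h$. Eliminating $W$, $P$ and $h$ from \eqref{second} gives $s\ddot Z=\mathcal P(s,Z)$, where
\[
\begin{split}
 \mathcal P(s,Z)={}&4(\lambda+1)s^4+(2\lambda+4+4Z)s^3-(4n^2+2\lambda^2+4\lambda-2Z)s^2\\
 &+\bigl(2n^2+(\lambda+2)Z\bigr)\bigl((\lambda-2)s+Z\bigr).
\end{split}
\]
This polynomial is increasing in $Z>0$. Suppose that $Z_0>0$ and $\mathcal P(s,Z_0)>0$ for all $s>0$. Then $Z$ has no maximum above $Z_0$. Its limits at $\pm\infty$ are nonpositive, so $Z\le Z_0$ everywhere, and
\[
 P-n^2=Z+\lambda s-s^2\le Z_0+\lambda^2/4 .
\]

For $4\le n\le8$ take $\lambda=2$ and $Z_0=\Delta_n-1$. Put $\beta=8+4Z_0$ and $\gamma=Z_0(2n^2+4Z_0)$. Splitting $\gamma$ into $\frac23\gamma+\frac13\gamma$ and using the inequality of the means, we get
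\[
 12s^2+\beta s+\gamma s^{-2}\ge2\sqrt{8\gamma}+3(\beta^2\gamma/12)^{1/3}.
\]
For $n=4,\dots,8$ the right side exceeds $77.8$, $114$, $157.3$, $204.7$, $263.1$, whereas $4n^2+16-2Z_0$ equals $76.6$, $111.2$, $153.6$, $204$, $262$. Thus $\mathcal P(s,Z_0)>0$.

For $n\ge9$ put $\epsilon=n^{-2/3}\le0.232$, $\lambda=0.8/\epsilon$, $Z_0=0.173/\epsilon^2$ and $s=\sigma/\epsilon$. Using $4\epsilon^2\ge1.6\epsilon-0.16$ in the cubic term, we find
\[
\begin{split}
 \epsilon^5\mathcal P\ge{}&(3.2+4\epsilon)\sigma^4+(0.53+3.2\epsilon)\sigma^3-(4+1.7\epsilon)\sigma^2\\
 &+(1.71-4.2\epsilon)\sigma+0.369+0.059\epsilon .
\end{split}
\]
The right side is affine in $\epsilon$, so we only need to consider $\epsilon=0$ and $\epsilon=0.232$. A quartic $a_4\sigma^4+a_3\sigma^3-a_2\sigma^2+a_1\sigma+a_0$ with all $a_i>0$ is positive for $\sigma>0$ if $2\sqrt{a_0a_4}+2\sqrt{a_1a_3}>a_2$. In our two cases this holds, because $4.07>4$ and $4.44>4.40$. Finally, $Z_0+\lambda^2/4=0.333\,n^{4/3}<\Delta_n$.
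\end{proof}

The next estimate is needed only in Section~\ref{s:large}. From now on, $C$ denotes absolute constants.

\begin{proposition}\label{p:two}
Let $n\ge9$, $\xi=x-n^2$ and $w=\max(\xi,0)$. Then $|W-w|\le n^{4/3}$, and
\[
 W\le n^{-2/3}x\exp\Bigl(-\frac{2|\xi|^{3/2}}{3n^2}\Bigr)\quad(\xi\le0),\qquad
 |W-\xi|\le\frac{Cx^2}{\xi^2}\quad(\xi>0).
\]
\end{proposition}

\begin{proof}
At a negative minimum of $h$, \eqref{first} and \eqref{second} would give
\[
 s\ddot h=4s^2h+2hP-4s^2(1+s)W<0 .
\]
Hence $h\ge0$. Next, $E=P-n^2$ tends to $0$ as $t\to+\infty$ and satisfies
\[
 \ddot E=2\dot E+2W(E-s^2-2s).
\]
Every critical point with $E<0$ is therefore a strict local maximum. It follows that $\dot E>0$ wherever $E<0$, since otherwise $E$ would later have a negative minimum.

At $x=n^2$ we have $E=-W$. Thus $sW<P<n^2$ and $s^2=h+W\ge W$ there, so that $W(n^2)\le n^{4/3}$. The monotonicity of $W$, that of $E$ where it is negative, and Proposition~\ref{p:lower} now give $|W-w|\le n^{4/3}$. For $x\le n^2$ we have $s^2\ge n^2-x$, so $\partial_x\log f^2=s/x\ge|\xi|^{1/2}/n^2$. Integration gives the second estimate.

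It suffices to prove the third estimate at a point $x_1=n^2+\xi_1$ with $\xi_1\ge4n^{4/3}$. Let $g=\sqrt W$ and $G=\sqrt{\xi+1}$. Then $4x^2g_{xx}=(g^2-G^2)g$, so $v=G-g$ solves
\[
 -4x^2v_{xx}+g(g+G)v=x^2G^{-3}.
\]
On $|\xi-\xi_1|\le\xi_1/2$ we have $g^2\ge\xi_1/4$, $x\le3x_1/2$ and $|v|\le Cn^{4/3}\xi_1^{-1/2}$. Comparison with a constant plus a multiple of $\cosh(\sqrt{\xi_1}(\xi-\xi_1)/6x_1)$ yields
\[
 |v(x_1)|\le Cx_1^2\xi_1^{-5/2}+\frac{Cn^{4/3}\xi_1^{-1/2}}{\cosh(\xi_1^{3/2}/12x_1)}\le Cx_1^2\xi_1^{-5/2},
\]
where we used $\cosh y\ge y^{4/3}/C$ and $n^2\le x_1$. Multiplying by $G+g$ completes the proof.
\end{proof}

\section{Morse index and nullity in every degree}\label{s:all}

Throughout, $n\ge4$, $2\le m\le2n-2$, and
\[
 \mu=\frac mn,\qquad \ell=|n-m|=n-j,\qquad A=m(2n+m),\qquad T=2n^2-\frac{m^2}2 .
\]

\begin{lemma}\label{l:red}
We have $\nu(Q_m)\le\ind L_m$, where
\[
 L_m[a]=\int_\R\Bigl\{\dot a^2+\Bigl(\ell^2-P+\frac{AW}{A+W}\Bigr)a^2\Bigr\}\dd t .
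\]
\end{lemma}

\begin{proof}
The ground-state identity gives
\[
 \int\bigl(\dot b^2+(n^2-P)b^2\bigr)\dd t=\int f^2\bigl|\partial_t(b/f)\bigr|^2\dd t .
\]
This is positive for $b\ne0$, because $f\notin L^2(r\dd r)$. Also $Ab^2+W(a+b)^2\ge\frac{AW}{A+W}a^2$, with strict inequality if $b=0\ne a$. Hence $Q_m[a,b]>L_m[a]$ for every nonzero pair. The map $(a,b)\mapsto a$ therefore sends a nonpositive subspace of $Q_m$ injectively onto a negative subspace of $L_m$.
\end{proof}

We bound $\ind L_m$ as in \cite[Proposition 3.2]{DLMWY}. If $\varphi\not\equiv0$ solves $\ddot\varphi+q\varphi=0$, then $\int(\dot a^2-qa^2)\dd t\ge0$ for every compactly supported $a$ that vanishes at the zeros of $\varphi$. So the index of this form is at most the number of zeros of $\varphi$.

We shall use a Pr\"ufer angle. Suppose that $\dot u=(1+\beta)v$ and $\dot v=-(q+e)u$, with $q>0$. Put $y=q^{-1/4}$ and define $\theta$ continuously by
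\begin{equation}\label{angle}
 \frac vu=\frac{\dot y}y+\sqrt q\cot\theta ,
\end{equation}
with $\theta=k\pi$ at the $k$-th zero of $u$. Differentiation gives
\begin{equation}\label{pruefer}
 \dot\theta=\sqrt q+\frac1{\sqrt q}\Bigl(\frac{\ddot y}y+e+\beta\frac{v^2}{u^2}\Bigr)\sin^2\theta .
\end{equation}
Let $r_{\ell,k}$ be the $k$-th positive zero of the Bessel function $J_\ell$, and set
\[
 S(\ell,r)=\sqrt{r^2-\ell^2}-\ell\arccos\frac\ell r\qquad(r\ge\ell).
\]
Bounds of the following type are well known; see \cite{FLPS} and the references there.

\begin{lemma}\label{l:bessel}
For real $\ell\ge0$ and $r>\ell$, the angle $\theta$ of $u=J_\ell(r)$, with $q=r^2-\ell^2$ and $\beta=e=0$, satisfies
\[
 S(\ell,r)+\frac\pi4-\frac{r^2}{2q^{3/2}}\le\theta\le S(\ell,r)+\frac\pi4 .
\]
In particular, $S(\ell,r_{\ell,k})\ge(k-\frac14)\pi$. Moreover, $S(\ell,r)\le(r-\ell)^{3/2}r^{-1/2}$.
\end{lemma}

\begin{proof}
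Here $\dot S=\sqrt q$ and $\ddot y/y=x(x+4\ell^2)/(4q^2)>0$. By \eqref{pruefer}, $\theta-S$ is nondecreasing. Its limit is $\pi/4$, because $r_{\ell,k}=(k+\frac\ell2-\frac14)\pi+o(1)$. Its increment on $(t,\infty)$ is at most $\int_t^\infty y\ddot y\le-y\dot y=r^2/(2q^{3/2})$.

For the last claim, note that $(1-\varrho)^{3/2}-S(\varrho,1)$ vanishes at $\varrho=0$ and $\varrho=1$. Its derivative $\arccos\varrho-\frac32\sqrt{1-\varrho}$ changes sign once, from positive to negative.
\end{proof}

For $b\ge0$ let $\theta^{[b]}$ be the continuous solution of $\cot\theta^{[b]}=\cot\theta-b$ that equals $\theta$ on $\pi\mathbb Z$. It is nondecreasing in $\theta$ and in $b$, and $\theta^{[b]}\le\theta+b$.

\begin{proposition}\label{p:glue}
Let $0\le\ell_1\le\ell$, and suppose that $K^2=R^2-\ell_1^2\le A$. Put $\gamma=\min(1,R^2/A)$, $b=R^2/(2K^3)$ and
\[
 \theta_1=S(\ell_1,R)+\frac\pi4,\qquad \theta_2=\frac1\gamma S\bigl(\sqrt{A-K^2},\sqrt A\bigr)+\frac\pi4 .
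\]
Then $\pi\nu(Q_m)\le\theta_1^{[b]}+\theta_2^{[b]}$.
\end{proposition}

\begin{proof}
For $x\ge R^2$ we have $P\le R^2$ and $W\ge x-R^2$. Bernoulli's inequality then gives $A/(A+W)\le(x/R^2)^{-\gamma}$. Hence $L_m[a]\ge\int(\dot a^2-qa^2)\dd t$, where
\[
 q=x-\ell_1^2\quad(x\le R^2),\qquad q=A(x/R^2)^{-\gamma}-(A-K^2)\quad(x\ge R^2).
\]
Let $a_1$ be the solution of $\ddot a+qa=0$ equal to $J_{\ell_1}(r)$ for $r\le R$. Let $a_2$ be the solution equal to $J_{\ell_2}(\gamma^{-1}\sqrt A\,(r/R)^{-\gamma})$ for $r\ge R$, where $\ell_2=\gamma^{-1}\sqrt{A-K^2}$. Define continuous angles by
\[
 \dot a_1/a_1=K\cot\varphi_1,\qquad -\dot a_2/a_2=K\cot\varphi_2,
\]
with $\varphi_1\in(0,\pi)$ near $-\infty$ and $\varphi_2\in(0,\pi)$ near $+\infty$.

The sum $\varphi_1+\varphi_2$ lies in $\pi\mathbb Z$ exactly when the Wronskian vanishes, so $\lfloor(\varphi_1+\varphi_2)/\pi\rfloor$ is constant. Letting $t\to+\infty$, we see that this constant is at least the number of zeros of $a_1$. At $r=R$, Lemma~\ref{l:bessel} and $\gamma A\le R^2$ give $\varphi_i\le\theta_i^{[b]}$. Lemma~\ref{l:red} concludes the proof.
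\end{proof}

For small $m$ the loss in Proposition~\ref{p:lower} is too large to be kept up to infinity. The next proposition avoids it by dividing by $f$ itself. Put
\[
 \omega=\frac{m(2n+m-\sqrt{2A})}{2R},\qquad
 \kappa=\frac{3\sqrt2\,mT}{2R^2+3T}\sqrt{\frac{T}{2A+3T}},\qquad
 \kappa'=\frac{\kappa}{1+\frac\kappa2\log\frac32}.
\]

\begin{proposition}\label{p:outer}
Let $R<r_0\le r_{\ell,k}$ and
\[
 \Theta=\frac\omega2\max\Bigl(\log\frac{T}{r_0^2-R^2},0\Bigr).
\]
Then $\nu(Q_m)\le k+\lfloor\Theta/\pi+\frac12\rfloor$. If $\Theta<\frac\pi2+\arctan(\kappa'/\omega)$, then $\nu(Q_m)\le k$.
\end{proposition}

\begin{proof}
Require $a$ to vanish at $r_0$ and at the zeros of $J_\ell$ in $(0,r_0)$. These are at most $k$ conditions. Since $P\le x$, the part of $L_m[a]$ in $r<r_0$ is then nonnegative. With $a=f\alpha$, the remaining part equals
\[
 \int_{r_0^2}^\infty\Bigl(2W\alpha_x^2-\frac{F(W)}{2x^2}\alpha^2\Bigr)\dd x,\qquad F(W)=2m^2\,\frac{W(T-W)}{A+W}.
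\]
Put $X=x-R^2\le W$ and $\zeta=\frac12\log X$. The integral is at least
\[
 \int(\alpha_\zeta^2-U\alpha^2)\dd\zeta,\qquad U=\frac{X}{(R^2+X)^2}\max_{W\ge X}F(W).
\]

Since $2(A+T)=(2n+m)^2$, we have $\max F=2m^2(\sqrt{A+T}-\sqrt A)^2=4R^2\omega^2$. Thus $U\le\omega^2$ everywhere. For $X\ge T$ the maximum is attained at $W=X$, and $U$ is nonpositive and decreasing, with $U=-\kappa^2$ at $X=3T/2$.

Let $\zeta_T=\frac12\log T$. For the first claim, use the comparison solution equal to $\cos\omega(\zeta_T-\zeta)$ for $\zeta\le\zeta_T$ and to $1$ afterwards. It has at most $\lfloor\Theta/\pi+\frac12\rfloor$ zeros in $r>r_0$.

For the second claim, use the $C^1$ function equal to $e^{-\kappa\zeta}$ for $X\ge3T/2$, affine in $\zeta$ for $T\le X\le3T/2$, and proportional to $\cos(\omega(\zeta_T-\zeta)-\arctan(\kappa'/\omega))$ for $X\le T$. It has no zero in $r\ge r_0$.
\end{proof}

We measure each block by its excess
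\[
 e_m=\nu(Q_m)-\lfloor j/2\rfloor .
\]
Since
\[
 \sum_{m=2}^{2n-2}\lfloor j/2\rfloor=\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor+\Bigl\lfloor\frac{n^2}4\Bigr\rfloor=\frac{n(n-1)}2,
\]
\eqref{sum} shows that \eqref{conj} is equivalent to $\sum_me_m\le0$.

\subsection{The middle and high blocks}

Let
\[
 \psi(\varrho)=\frac{S(\varrho,1)}{(1-\varrho^2)^{3/2}}=\int_0^1\frac{u^2\dd u}{\varrho^2+(1-\varrho^2)u^2}.
\]
This function is decreasing, and
\[
 \psi(0.54)<0.51,\qquad\psi(0.6)<0.48,\qquad\psi(0.64)<0.46,\qquad\psi(0.8)<0.4 .
\]
If $A\ge R^2$, Proposition~\ref{p:glue} gives, with $z=K^3/R^2$,
\begin{equation}\label{zbound}
 \pi\nu(Q_m)\le\frac\pi2+z\bigl(\psi(\ell_1/R)+p\bigr)+\frac1z
 \qquad\text{for any }p\ge\psi\bigl(\sqrt{1-K^2/A}\bigr).
\end{equation}
For $\ell_1=\ell$ this reads
\begin{equation}\label{hbound}
 \pi\nu(Q_m)\le\frac\pi2(j+1)-\Bigl(\frac\pi2n-RH_p(\ell/R)-\frac1z\Bigr),
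\end{equation}
where $z\ge n(1-\ell^2/n^2)^{3/2}$ and
\[
 H_p(\varrho)=\sqrt{1-\varrho^2}+\varrho\arcsin\varrho+p(1-\varrho^2)^{3/2}.
\]
We have $H_p'=\arcsin\varrho-3p\varrho\sqrt{1-\varrho^2}$, which changes sign at most once, from negative to positive. So the maximum of $H_p$ on an interval is attained at an endpoint.

\begin{lemma}\label{l:mid}
If $n\ge9$ and $4n/9\le m\le n$, then $e_m\le0$.
\end{lemma}

\begin{proof}
Here $A\ge1.086\,n^2>R^2$ and $R\le1.038\,n$. Also
\[
 \frac{K^2}{A}\le\frac{2\mu-\mu^2+0.0771}{2\mu+\mu^2},
\]
and the right side decreases in $\mu$.

For $\mu\ge0.6$ we may take $p=0.46$. Then $\ell/R\le0.4$, and $H_p(0)=1.46$, $H_p(0.4)<1.44$. For $4/9\le\mu\le0.6$ we may take $p=0.51$. Then $0.38\le\ell/R\le0.56$, and $H_p(0.38)<1.48$, $H_p(0.56)<1.46$.

In both cases $z\ge9(56/81)^{3/2}>5$. The bracket in \eqref{hbound} thus exceeds $(\pi/2-1.48\cdot1.038)n-0.2>0$, so $\nu(Q_m)<(j+1)/2$.
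\end{proof}

For $n\ge14$ we put $N=\lfloor(n-4)/10\rfloor\ge1$.

\begin{lemma}\label{l:high}
Let $n\ge14$ and $m\ge n$. Then $e_m\le0$, and $e_m\le-1$ if $j\ge6$ is even. If $j\ge n/3$, then $\nu(Q_m)\le\lfloor(j-N)/2\rfloor$.
\end{lemma}

\begin{proof}
Now $K^2/A\le R^2/(3n^2)<0.36$, so we may take $p=0.4$.

Suppose first that $j\ge n/3$. Then $\ell/R\le2/3$, and $H_p\le1.4$ because $H_p(0)=1.4>H_p(2/3)$. Also $1/z\le2.42/n$, $R\le n+n^{1/3}/6$ and $n^{1/3}\le2+n/27$. The bracket in \eqref{hbound} is therefore at least
\[
 \Bigl(\frac\pi2-1.4\Bigr)n-\frac7{30}n^{1/3}-\frac{2.42}n\ge0.162\,n-0.64>\frac\pi{20}(n-4)\ge\frac\pi2N .
\]
So $\nu(Q_m)<(j+1-N)/2$, which gives all three claims for these $j$.

Suppose next that $3\le j\le n/3$, and put $z_j=(1.156\,j^{2/3}+\frac13)^{3/2}$. Since $\sigma^{1/3}(2-\sigma)\le1.156$ for $0\le\sigma\le1/3$, we have
\[
 R^2-\ell^2=2nj-j^2+\Delta_n\le z_j^{2/3}R^{4/3}.
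\]
On the other hand, $(z_j/R)^{2/3}\le1.156\cdot3^{-2/3}+0.0771<0.64$. We can therefore choose $\ell_1\in[0.6R,\ell]$ with $z=z_j$, and \eqref{zbound} gives
\[
 \pi\nu(Q_m)\le\frac\pi2+0.88z_j+\frac1{z_j}.
\]
The ratio $z_j/j$ decreases, with $4.5<z_3<4.54$ and $8.4<z_6<8.46$. Hence the right side is less than $\frac\pi2(j+1)$ for $j\ge3$, and less than $\frac\pi2j$ for $j\ge6$.

Finally, $\nu(Q_{2n-2})\le\nu(Q_{2n-3})\le1$ by \eqref{refl}.
\end{proof}

\subsection{Degrees $4$ to $13$}

\begin{lemma}\label{l:small}
If $4\le n\le13$, then $e_m\le0$ for all $m$.
\end{lemma}

\begin{proof}
By \eqref{refl} we may assume $m\le n$. When $n\ge9$, Lemma~\ref{l:mid} allows us to assume $m<4n/9$. Apply Proposition~\ref{p:outer} with $k=\lfloor m/2\rfloor$ and $r_0=r_{n-m,k}$. The values of $\Theta$, rounded up, are as follows.
\[
\begin{array}{c|cccccccccc}
m\backslash n&4&5&6&7&8&9&10&11&12&13\\ \hline
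2&0.58&0.65&0.72&0.78&0.85&0.89&0.95&1.00&1.04&1.09\\
3&*&*&*&*&2.15&2.06&2.06&2.08&2.10&2.13\\
4&0.37&0.46&0.55&0.64&0.73&&0.89&0.97&1.05&1.12\\
5&&*&1.48&1.45&1.48&&&&1.72&1.79\\
6&&&0.35&0.45&0.55\\
7&&&&1.16&1.20\\
8&&&&&0.35
\end{array}
\]
The entries below $\pi/2$ need nothing more. For the other numerical entries we have $T\ge1.9n^2$, $A\le1.09n^2$ and $R^2\le1.094n^2$, so that $\kappa\ge m/2$.
\begin{itemize}
\item For $m=3$ we get $\kappa'>1.15$ and $\omega<1.78$, so $\frac\pi2+\arctan(\kappa'/\omega)>2.14$. When $n=8$ we have $\omega<1.5$, and this threshold exceeds $2.22$.
\item For $m=5$ we get $\kappa'>1.65$ and $\omega<2.51$, so the threshold exceeds $2.15$.
\end{itemize}
Thus $\nu(Q_m)\le k$ in all these cases.

For the five starred pairs we use Proposition~\ref{p:glue} with $\ell_1=\ell$. It gives the following upper bounds.
\[
\begin{array}{c|ccccc}
(n,m)&(4,3)&(5,3)&(6,3)&(7,3)&(5,5)\\ \hline
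\theta_1&3.656&3.353&3.138&2.969&6.115\\
\theta_2&2.538&2.782&2.947&3.195&2.910\\
b&0.126&0.118&0.116&0.116&0.094\\
\theta_1^{[b]}+\theta_2^{[b]}&6.27&6.16&6.09&6.17&9.22
\end{array}
\]
The first four sums are below $2\pi$, and the last is below $3\pi$.
\end{proof}

\subsection{Degrees $14$ and higher}

\begin{lemma}\label{l:low}
Let $2\le m<4n/9$. Then $e_m\le1$ if $14\le n\le33$, and $e_m\le\frac34N$ if $n\ge34$.
\end{lemma}

\begin{proof}
Since $R\ge n$, we have
\begin{equation}\label{omega}
 \omega\le\frac m2\bigl(2+\mu-\sqrt{4\mu+2\mu^2}\bigr).
\end{equation}

\emph{The case $14\le n\le33$.} Take $k=\lfloor m/2\rfloor\le7$ and $r_0=n+1.4k$. By Lemma~\ref{l:bessel},
\[
 S(\ell,r_0)\le(m+1.4k)^{3/2}(n+1.4k)^{-1/2}.
\]
Since $n\ge14$, this is less than $2.352$ for $k=1$ and less than $5.32$ for $k=2$. Since $n>9m/4$, it is less than $0.76(3.4k+1)$ for $k\ge3$. In each case $S(\ell,r_0)<(k-\frac14)\pi$, so $r_0\le r_{\ell,k}$.

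For fixed $m$, the right side of \eqref{omega} increases with $n$, while
\[
 \frac{r_0^2-R^2}{n^2}=\frac{2.8k-\frac13n^{1/3}}n+\Bigl(\frac{1.4k}n\Bigr)^2
\]
is positive and decreases with $n$. For fixed $n$, the right side of \eqref{omega} increases with $m$ as long as $\mu\le1/2$. Using $T\le2n^2$, we may therefore bound $\Theta$ by evaluating these two expressions at $n=33$ and $m=2k+1$. For $k=1,\dots,7$ the resulting bounds are
\[
 3.99,\quad4.42,\quad4.63,\quad4.66,\quad4.55,\quad4.34,\quad4.06 .
\]
All are less than $3\pi/2$, so $\nu(Q_m)\le k+1$.

\emph{The case $n\ge34$.} Take $r_0^2=5n^2/4$, and let $k$ be the least integer with $r_0\le r_{\ell,k}$. Lemma~\ref{l:bessel} gives $k\le S(\ell,r_0)/\pi+5/4$. Since $S$ is convex in $\ell$, evaluation at $\mu=0$ and $\mu=4/9$ shows that
\[
 S(\ell,r_0)\le n(0.0364+0.79\mu).
\]
By \eqref{omega} and concavity, $\omega/n\le\mu-\frac23\mu^{3/2}\le0.009+0.7\mu$. Also $r_0^2-R^2\ge0.218\,n^2$, so $\Theta\le1.11\,\omega$. Therefore $S(\ell,r_0)+\Theta\le0.047n+\frac\pi2m$, and Proposition~\ref{p:outer} gives
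\[
 e_m<2.25+0.015\,n .
\]
For $34\le n\le43$ this yields $e_m\le2$, while $N=3$. For $44\le n\le53$ it yields $e_m\le3$, while $N=4$. For $n\ge54$ we have $2.25+0.015n\le0.075(n-13)\le\frac34N$.
\end{proof}

\begin{proof}[Proof of \eqref{conj} and of Theorem~\ref{t:block}\textup{(a)}]
Part (a) is contained in Lemmas~\ref{l:mid}, \ref{l:high} and \ref{l:small}. Inequality \eqref{conj} is known for $n=1$ \cite{Mir,PR,DFK} and for $n=2,3$ \cite{DLMWY}. For $4\le n\le13$ it follows from Lemma~\ref{l:small}.

Let $n\ge14$. Only the $\lceil4n/9\rceil-2$ blocks with $m<4n/9$ can have positive excess.

If $n\le33$, each of them contributes at most $1$. By Lemma~\ref{l:high}, the blocks with $m\ge n$ contribute in total at most $-(\lfloor n/2\rfloor-2)$. Since $\lceil4n/9\rceil\le\lfloor n/2\rfloor$, we get $\sum e_m\le0$.

If $n\ge34$, the low blocks contribute at most $\frac49(n-1)\cdot\frac34N=\frac13(n-1)N$. The interval $[n/3,n]$ contains at least $(n-1)/3$ disjoint pairs of consecutive integers $j$. By Lemma~\ref{l:high}, the two blocks $m=2n-j$ of each pair contribute together at most $-N$. Again $\sum e_m\le0$.
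\end{proof}

\section{Nondegeneracy and Morse index for large degree}\label{s:large}

\begin{proof}[Proof of Theorem~\ref{t:block}\textup{(b)}]
It suffices to argue along an arbitrary sequence of pairs $(n,m)$ with $n\to\infty$ and $j\ge n^{9/20}$. Put $B=m(2n-m)$. Each of $B$, $nm$ and $T$ is at least $nj\ge n^{29/20}$. We keep the notation $\xi$, $w$ of Proposition~\ref{p:two} and set $x_1=n^2-n^{4/3}\log n$.

\emph{Step 1: reduction to scalar forms.} The potential matrix of $Q_m$ is
\[
 M(W)=\begin{pmatrix}(n-m)^2-x+2W&W\\W&(n+m)^2-x+2W\end{pmatrix}.
\]
The eigenvalues of $M(w)$ are $-q$ and $D$, where $q=n^2q_\mu(r/n)$ and $D\ge w+2nm$. For $\xi\le0$ we have $q=x-\ell^2$. For $\xi\ge0$ the function $q$ is decreasing, and
\begin{equation}\label{qD}
 q=\frac{2m^2(T-\xi)}D,\qquad D=\sqrt{\xi^2+4n^2m^2}+\xi+m^2\asymp\xi+nm .
\end{equation}
The eigenvectors are rotated from the coordinate axes by an angle $\vartheta$ with $|\tan2\vartheta|=w/(2nm)$. Thus $\dot\vartheta=0$ for $\xi<0$, and $|\dot\vartheta|\le2x/(\xi+2nm)$ for $\xi>0$.

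By Proposition~\ref{p:two}, for large $n$ we have $\|M(W)-M(w)\|=3|W-w|<\varepsilon$, where
\[
 \varepsilon=\begin{cases}n^{-10}x,&x\le x_1,\\ 4n^{4/3},&x_1<x\le n^2,\\ \min(4n^{4/3},Cx^2/\xi^2),&x>n^2 .\end{cases}
\]
In particular, $\varepsilon\le D/2$. Let $u$ and $\tilde u$ be the components of $(a,b)$ along the eigenvectors belonging to $-q$ and $D$. The kinetic term is $(\dot u-\dot\vartheta\tilde u)^2+(\dot{\tilde u}+\dot\vartheta u)^2$. Consider the forms
\[
 L_{\beta,e}[u]=\int_\R\Bigl(\frac{\dot u^2}{1+\beta}-(q+e)u^2\Bigr)\dd t .
\]
Taking $\tilde u=0$, we see that $\ind Q_m\ge\ind L_{\beta,e}$ for $(\beta,e)=(0,-\varepsilon-\dot\vartheta^2)$. Conversely,
\[
 (\dot u-\dot\vartheta\tilde u)^2+\frac D2\tilde u^2\ge\frac{\dot u^2}{1+2\dot\vartheta^2/D}.
\]
So $Q_m>L_{\beta,e}[u]$ on nonzero pairs for $(\beta,e)=(2\dot\vartheta^2/D,\varepsilon)$. As in Lemma~\ref{l:red}, $\nu(Q_m)\le\ind L_{\beta,e}$ for this choice. In both cases $\beta=0$ for $\xi<0$, $\sup\beta\to0$, and
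\begin{equation}\label{pert}
 |e|+\beta D\le\frac{Cx^2}{(\xi+n^{4/3})^2}\qquad(\xi>0).
\end{equation}

Let $u_1$ and $u_2$ be the solutions of the equation of $L_{\beta,e}$ that are principal at $-\infty$ and $+\infty$, respectively. Let $\theta_1$ be the angle \eqref{angle} of $u_1$, and $\theta_2$ the angle of $u_2$ with the direction of $t$ reversed. By Sturm's oscillation theorem,
\[
 \ind L_{\beta,e}=\lceil(\theta_1+\theta_2)/\pi\rceil-1
\]
at any point where $q>0$. Since $\int\sqrt{\max(q,0)}\dd t=\pi n\Phi(\mu)$, it remains to compare $\theta_1+\theta_2$ with this integral plus $\pi/2$.

\emph{Step 2: the core.} For $x\le x_1$ we have $u_1=J_\ell(\sqrt{1\pm n^{-10}}\,r)$. On $[x_1,n^2]$ we have $q\sim B$, and $n^2B^{-3/2}\to0$. Lemma~\ref{l:bessel} therefore shows that
\begin{equation}\label{phase}
 \theta_1(t)=\int_{-\infty}^t\sqrt{\max(q,0)}+\frac\pi4+o(1)
\end{equation}
at $x=x_1$. The interval $x_1\le x\le n^2$ has length $O(n^{-2/3}\log n)$ in $t$, and $|\ddot y|/y+|e|\le Cn^{4/3}$ on it. By \eqref{pruefer}, it adds an error $O(n^{2/3}B^{-1/2}\log n)=o(1)$. At $x=n^2$ the quotient $\dot y/y$ jumps by $O(n^2/B)$, so $\theta_1$ jumps by $O(n^2B^{-3/2})$. Hence \eqref{phase} still holds at $\xi=0^+$.

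\emph{Step 3: the annulus.} Let $\eta=n^2m^{-2/3}$, and note that
\[
 \eta/T\le C\max(j^{-2/3},n^{1/3}/j)\to0 .
\]
Fix a large number $\Lambda$. On $0<\xi<T$ we have $x\asymp n^2$, $q\le D$, $|D_\xi|\le2$ and $|D_{\xi\xi}|\le C/D$. Also $(v/u)^2\sin^2\theta\le2q+2(\dot y/y)^2$. Thus \eqref{pruefer}, \eqref{qD} and \eqref{pert} give
\[
 |\dot\theta_1-\sqrt q|\dd t\le\frac{Cn^2\sqrt{\xi+nm}}{m\sqrt{T-\xi}}\Bigl(\frac1{(\xi+n^{4/3})^2}+\frac1{(T-\xi)^2}\Bigr)\dd\xi .
\]
The integral over $0<\xi<T/2$ is at most $Cn^{7/6}(mT)^{-1/2}\le Cn^{1/6}j^{-1/2}=o(1)$. The integral over $T/2<\xi<T-\Lambda\eta$ is at most $Cn^3m^{-1}(\Lambda\eta)^{-3/2}=C\Lambda^{-3/2}$.

\emph{Step 4: the outer turning point.} Let $t_+$ correspond to $\xi=T$. There $D=4n^2+m^2$, so $\lambda=|\dot q(t_+)|^{-1/3}\asymp m^{-2/3}$. In the variable $\tau=(t-t_+)/\lambda$, bounded intervals correspond to $|\xi-T|=O(\eta)$. By \eqref{qD}, $\lambda^2q\to-\tau$ in $C^1_{\rm loc}$. By \eqref{pert}, $\lambda^2|e|\le C(\eta/T)^2\to0$ uniformly on $\xi\ge T/2$.

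Since $q$ decreases, $u_2$ may be taken positive and decreasing for $\tau\ge1$. After normalization it converges locally, together with its derivative, to a solution of Airy's equation that is bounded at $+\infty$. This limit is a multiple of $\operatorname{Ai}$. At $\tau=-\Lambda$, the asymptotics of $\operatorname{Ai}$ give
\[
 \theta_2=\frac23\Lambda^{3/2}+\frac\pi4+O(\Lambda^{-3/2})+o(1)
 =\int_t^{t_+}\sqrt q+\frac\pi4+O(\Lambda^{-3/2})+o(1).
\]
At this point $T-\xi\asymp\Lambda\eta$, so Steps 2 and 3 yield
\[
 \theta_1+\theta_2=\pi n\Phi(\mu)+\frac\pi2+O(\Lambda^{-3/2})+o(1).
\]
As $\Lambda$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:block}\textup{(c)} and of \eqref{weyl}]
We first bound the blocks with $j<n^{9/20}$. For $m\le n$, apply Proposition~\ref{p:outer} with $r_0^2=R^2+\Delta_n$. We have $\omega\le m$, and $S(\ell,r_0)\le Cm$ by Lemma~\ref{l:bessel}. Together with \eqref{refl}, this gives $\nu(Q_m)\le Cj\log n$ for every $m$. So these blocks contribute $O(n^{9/10}\log n)=o(n)$ to the sums in \eqref{sum}.

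Next, by \eqref{qD},
\[
 \pi\Phi(\mu)=S(|1-\mu|,1)+\frac\mu2\int_0^{T}\sqrt{\frac{2(T-\xi)}{D}}\,\frac{\dd\xi}{1+\xi},
\]
where $T$ and $D$ are now evaluated at $(n,m)=(1,\mu)$. The last integral is bounded, continuous and decreasing in $\mu$. The substitution $\xi=Tu$ shows that it is analytic on $(0,2)$. Hence $\Phi$ is absolutely continuous on $[0,2]$, satisfies $\Phi(\mu)\le C\min(\mu,2-\mu)$, and $\Phi(\mu)+\frac12|1-\mu|$ is analytic on $(0,2)$. The latter function is not affine, because $0<\Phi\le C(2-\mu)^{3/2}$ near $\mu=2$. So $\Phi''$ has only isolated zeros.

On a compact subinterval of $(0,1)\cup(1,2)$ where $\Phi''\ne0$, van der Corput's second derivative test \cite{KN} bounds $\sum_me^{2\pi ikn\Phi(m/n)}$ by $O_k(\sqrt n)$ for each integer $k\ne0$. By Weyl's criterion, the numbers $n\Phi(m/n)$, $2\le m\le2n-2$, become equidistributed modulo $1$. Only $o(n)$ of them therefore lie within $\epsilon_n$ of $\frac12+\mathbb Z$, and (c) follows from (b).

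In the exceptional blocks with $j\ge n^{9/20}$, the two bounds in (b) differ by at most one. Hence $d_n=o(n)$. Since $\lfloor y+\frac12\rfloor-y$ has mean zero, equidistribution also gives
\[
 \ind_\R(\mathcal L_n)=2\sum_mn\Phi(m/n)+o(n)=2n^2\int_0^2\Phi\dd\mu+o(n).
\]
In the last step, the error of the Riemann sum is $n\int_0^2\Phi'(\mu)(\{n\mu\}-\frac12)\dd\mu$, which is $o(n)$ by the Riemann--Lebesgue lemma.

It remains to compute the constant. We have $2\int_0^2\Phi=\frac2\pi\int_0^\infty|\Omega_\rho|\dd\rho/\rho$, where
\[
 \Omega_\rho=\{(k,\mu):k>0,\ \mu>0,\ k^2<q_\mu(\rho)\}.
\]
For $\rho<1$ this set is a half-disc of radius $\rho$, and these radii contribute $1/2$. For $\rho>1$, write $(k,\mu)=\sqrt Y(\sin\phi,\cos\phi)$. The set is then given by $Y<2(\Sigma-\rho^2)$, with $\Sigma=2+\cos2\phi$. These radii contribute
\[
 \frac1\pi\int_0^{\pi/2}(\Sigma\log\Sigma-\Sigma+1)\dd\phi .
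\]
The total is $\frac1\pi\int_0^{\pi/2}\Sigma\log\Sigma\dd\phi$. The Fourier series
\[
 \log\Sigma=\log\frac{2+\sqrt3}2-2\sum_{k\ge1}\frac{(\sqrt3-2)^k}k\cos2k\phi
\]
shows that it equals $c_*$.
\end{proof}

\end{document}
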